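# The Sample Complexity of Contextual Stochastic Bilevel Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

In Contextual Stochastic Bilevel Optimization (CSBO), every context has its own lower-level problem. Under the standard smoothness assumptions, stochastic bilevel optimization (SBO) without contexts needs $\tilde O(\epsilon^{-3})$ samples to reach an $\epsilon$-stationary point, whereas the best general guarantee for CSBO is $\tilde O(\epsilon^{-4})$. We prove that this gap cannot be closed: the sample complexity of CSBO is $\tilde\Theta(\epsilon^{-4})$. The lower bound applies to all randomized algorithms that use polynomially many evaluations, even if they choose contexts freely, sample conditionally, and reuse every sample. It holds with a quadratic lower level, finitely many contexts, and polynomial dimension, and it also settles the complexity of smooth conditional stochastic optimization. We then determine the value of additional smoothness in the lower-level variable. For every order $p\in[1,2]$, the complexity is $\tilde\Theta(\epsilon^{-2-2/p})$. One more derivative therefore restores the rate of SBO with no regularity in the context, and no fraction of a derivative does.

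## 1 Introduction

Meta-learning, personalized federated learning, and decision-making with side information lead to Contextual Stochastic Bilevel Optimization problems [2]:

$$
\begin{aligned}
\min_{x\in\mathbb R^{d_x}}\quad & F(x)\triangleq \mathbb E_{(\xi,\eta)}\big[f(x,y^\star(x,\xi),\xi,\eta)\big]\\
\text{s.t.}\quad & y^\star(x,\xi)=\arg\min_{y\in\mathbb R^{d_y}}\mathbb E_{\eta|\xi}\big[g(x,y,\xi,\eta)\big].
\end{aligned}\tag{CSBO}
$$

Here $\xi\in\Xi$ is the context, $g$ is strongly convex in $y$, and $F$ may be nonconvex. The task is to return an $\epsilon$-stationary point, meaning a random $\hat x$ with $\mathbb E\|\nabla F(\hat x)\|^2\le\epsilon^2$.

With a single context, (CSBO) becomes SBO, which variance reduction solves with $\tilde O(\epsilon^{-3})$ samples [3, 4]. With $N$ contexts, $\tilde O(N\epsilon^{-3})$ samples suffice [3]. For arbitrary contexts, multilevel Monte Carlo gives $\tilde O(\epsilon^{-4})$ [2]. Bouscary, Zhang and Amin [1] asked whether CSBO can be solved as efficiently as SBO. They give a positive answer for analytic dependence on the context, with constants and logarithmic factors that depend on the context space. This leaves the general question: *do contexts make bilevel optimization intrinsically harder?*

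The $\Omega(\epsilon^{-4})$ bound for stochastic optimization [5] does not answer it. That bound uses sample gradients that are not uniformly Lipschitz. In CSBO every sample function is smooth, and for such functions both single-level problems and SBO admit the rate $\tilde O(\epsilon^{-3})$.

We show that the answer is yes. Solving one lower-level problem to accuracy $\epsilon$ costs $\epsilon^{-2}$ samples, and gradient descent takes $\epsilon^{-2}$ steps. The difficulty is to prove that these costs multiply. An algorithm could pay for a few contexts and keep using them, since at any fixed point their average already gives an accurate gradient. We must therefore defeat every way of reusing contexts, including averaging, adding noise, and querying one context at points computed from another. We construct smooth objectives on which reuse does not help.

### Main Contributions

- We prove that CSBO requires $\tilde\Omega(\epsilon^{-4})$ samples under the standard assumptions (Theorem 4.2). This separates CSBO from SBO and shows that variance reduction cannot improve the exponent of [2].
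- We give an algorithm that uses $\tilde O(\epsilon^{-2-2/p})$ samples and evaluations under smoothness of order $p\in[1,2]$ in $y$, for any context distribution (Theorem 4.4).
- The bounds match for every such $p$ (Corollary 4.5). The lower bound also shows that the $\tilde O(\epsilon^{-4})$ rate for smooth conditional stochastic optimization [9] is optimal up to logarithms.

## 2 Related Work

Three areas bear on these results.

**Stochastic Bilevel Optimization**

With smooth samples and second-order information, SBO has the same exponent as single-level optimization [3, 4]. Larger lower bounds are known for first-order oracles: $\Omega(\epsilon^{-6})$ [6, 7], and $\Omega(\epsilon^{-4-2/p})$ under higher-order smoothness [8]. They measure the cost of a weaker oracle and do not apply in our model, where SBO is solved at the rate $\tilde O(\epsilon^{-3})$. We share with [6] the device of confining useful information to a small neighborhood of $y^\star$.

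**Contextual and Conditional Optimization**

Conditional stochastic optimization (CSO) minimizes $\mathbb E_\xi f_\xi(\mathbb E_{\eta|\xi}h(x,\xi,\eta))$. Multilevel Monte Carlo solves smooth CSO with $\tilde O(\epsilon^{-4})$ samples [9]. He and Kasiviswanathan [10] obtain $O(\epsilon^{-3.5})$ when $\nabla f_\xi$ has four bounded derivatives, and compare this with an $\Omega(\epsilon^{-3})$ bound inherited from [5]. Hu, Wang, Chen and He [11] combine multilevel estimators with variance reduction and reach $\tilde O(\epsilon^{-3})$ in an abstract biased-oracle model. Our upper bound follows that approach, using antithetic differences [20] and SPIDER [21]. Our lower bound shows that the standard assumptions on $f$ and $g$ do not suffice for that rate. A different line of work exploits structure across contexts and needs only joint samples [1, 12].

**Lower Bounds and Adaptive Data Analysis**

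Chains of hidden random directions come from [13, 5]. Chen et al. [14] bound the number of evaluations needed in single-level optimization with reusable samples. Tracing an estimate back to the data that produced it is the fingerprinting method of adaptive data analysis [15, 16], which Livni [17] connected to gradient methods. Our union bounds over short transcripts follow the description-length argument of [23]. Guiding an algorithm through a tube goes back to [18], and we use a classical Hilbert space embedding of hyperbolic space [19]. To our knowledge, using that embedding to make a fingerprint test well conditioned is new.

## 3 Preliminaries

We write $\|\cdot\|$ for Euclidean and operator norms, $[N]=\{1,\dots,N\}$, and $s_+=\max(s,0)$. For a map $\varphi$, let $\|\varphi\|_{1,1}$ be the largest of $\sup\|\varphi\|$, $\sup\|D\varphi\|$, and the Lipschitz constant of $D\varphi$. The constants $c,C>0$ may change between occurrences and never depend on a dimension. Fix a smooth function $\sigma$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and increases strictly in between.

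Throughout, $p\in[1,2]$, $\mu\in(0,1]$ and $L\ge2$ are fixed.

**Assumption 3.1 (order $p$).**

1. For every $(\xi,\eta)$, the maps $f,\nabla f,\nabla g,\nabla^2g$ are $L$-Lipschitz in $(x,y)$.
2. For every $(x,\xi,\eta)$, the function $g$ is $\mu$-strongly convex in $y$.
3. For every $(x,y,\xi)$, $\ \mathbb E_{\eta|\xi}\|\nabla g-\mathbb E_{\eta|\xi}\nabla g\|^{2p}\le L^{2p}$.
4. $F(0)-\inf F\le L$, and $\|y^\star(0,\xi)\|\le L$ for every $\xi$.
5. If $p>1$, the derivatives of $\nabla f$ and $\nabla^2g$ with respect to $y$ exist and are $(p-1)$-Hölder in $y$ with constant $L$.

**Remark 3.2.** For $p=1$, this is Assumption 3.1 of [1] with the initialization made quantitative. The variance bounds on $\nabla f$ and $\nabla^2g$ follow from item 1. We assume only measurability in $\xi$.

**Definition 3.3.** An *algorithm* is a randomized adaptive procedure with three operations:

- draw $\xi\sim\mathbb P_\xi$;
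- draw $\eta\sim\mathbb P_{\eta|\xi}$ for any $\xi$ of its choice;
- obtain $f,\nabla f,g,\nabla g,\nabla^2g$ at any $(x,y,\xi,\eta)$.

The first two operations are *samples* and the third is an *evaluation*. The algorithm knows $p,\mu,L,\epsilon$, the dimensions, and $\Xi$.

Samples can be stored and reused. Methods that use only joint samples are a special case.

## 4 Lower Bound Framework and Sample Complexity Guarantees

We first show that a smooth objective can force an algorithm to use a new context at every step, and we make each context expensive. We then match the resulting bound.

### 4.1 Context Reuse and Reduction to CSBO

Consider functions $H_0,D_1,\dots,D_N$ on $\mathbb R^d$, and set
$$H=H_0+\frac1N\sum_{i=1}^ND_i .$$
A *query* $(x,i)$, with $i\in\{0\}\cup[N]$, returns the values and gradients of $H_0$ and $D_i$ at $x$, where $D_0=0$.

**Proposition 4.1.** *Let $Q$ be a sufficiently large integer, $1\le T\le Q$, and $\Lambda=C\log^5Q$. There is a random family $(H_0,D_1,\dots,D_N)$ with $d,N\le Q^C$ that has the following property. For every procedure making fewer than $Q$ queries with fewer than $T$ distinct nonzero indices, both of the following hold with probability at least $0.9$:*

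1. *$\nabla H_0$ is $\Lambda$-Lipschitz, $\|\nabla H_0\|\le\Lambda\sqrt T$, $H_0(0)-\inf H_0\le\Lambda T$, and $\|D_i\|_{1,1}\le\Lambda$ for all $i$.*
2. *The output $\hat x$ satisfies $\|\nabla H(\hat x)\|\ge1$.*

The proof occupies Appendices A–C. The objective has $T$ stages. Completing stage $t$ requires a hidden direction, called a *flag*, which is labelled by a set of $t$ contexts. At the flag labelled $S$, each context $i\notin S$ supplies a *hint*: a secret vector for the next stage, plus a fingerprint of $S\cup\{i\}$. Any vector that the algorithm can build and that correlates with the secret carries one of these fingerprints. A *tracer* detects it and releases the corresponding flag. Released labels thus contain only queried contexts, so fewer than $T$ contexts cannot complete stage $T$.

Averaging can make a fingerprint polynomially small, so the tracer has polynomially large derivatives. We remove this loss by encoding its input far from the origin of a hyperbolic space. At distance $R$, a unit movement changes the encoded vector by only $O(e^{-R})$, and $R=O(\log Q)$ suffices.

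It is essential that the bound on the *values* of $D_i$ does not grow with $T$. This lets us hide $D_i$ in a small neighborhood of the lower-level solution.

**Theorem 4.2.** *Fix $A\ge5$ and let $\epsilon$ be sufficiently small. Suppose that an algorithm returns an $\epsilon$-stationary point on every instance satisfying Assumption 3.1, using at most $\epsilon^{-A}$ evaluations in expectation. Then, on some such instance, its expected number of samples is at least*
$$\frac{c_A\,\epsilon^{-2-2/p}}{\log^{20}(1/\epsilon)}.$$
*This instance has $g=\frac12\|y-\eta\|^2$, $d_y=O_A(\log(1/\epsilon))$, and $d_x,|\Xi|\le\epsilon^{-O(A)}$.*

*Proof.* Take $Q=\lceil20\epsilon^{-A}\rceil$ and, for a large constant $C_1$,
$$\lambda=C_1\Lambda\epsilon,\qquad \delta=\lambda^{1/p},\qquad T=\lfloor\lambda^{-2}\rfloor,\qquad n_0=\lfloor(4\delta)^{-2}\rfloor .$$
Draw the family of Proposition 4.1. Independently, draw $\omega_1,\dots,\omega_N$ from $\mathcal N(0,I/d_y)$, where $d_y=\lceil\log_2(10(N+Q))\rceil$. Let $\xi$ be uniform on $[N]$, and let $\eta\sim\mathcal N(\omega_i,I/d_y)$ given $\xi=i$. With $b(y)=\sigma(1-\|y\|^2)$, define
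$$
g=\tfrac12\|y-\eta\|^2,\qquad
f(x,y,i)=2\epsilon\lambda\Big[H_0\Big(\frac x\lambda\Big)+b\Big(\frac{y-\omega_i}\delta\Big)D_i\Big(\frac x\lambda\Big)\Big].
$$
Then $y^\star(x,i)=\omega_i$ and $\nabla F(x)=2\epsilon\nabla H(x/\lambda)$.

*Regularity.* Suppose that item 1 of Proposition 4.1 holds and that all $\|\omega_i\|\le2$. The latter fails with probability at most $N2^{-d_y}$. Since $\lambda\le\delta$, the Lipschitz constants of $f$ and $\nabla f$ and the gap $F(0)-\inf F$ are at most $C/C_1$. Moreover,
$$\|\partial_y^j\nabla f\|\le (C/C_1)\,\lambda\delta^{-j}=(C/C_1)\,\delta^{p-j},\qquad j=1,2.$$
The inequality $\min(\delta^{p-1},\delta^{p-2}s)\le s^{p-1}$ now gives item 5 of Assumption 3.1. The conditions on $g$ are immediate, using $\mathbb E\|\eta-\omega_i\|^4\le3$. Thus the instance is admissible when $C_1$ is large.

*The cost of a context.* Stop the algorithm, with output $0$, just before it would use its $Q$-th evaluation or its $Tn_0$-th sample. Call $i$ *open* once $n_0$ samples have been drawn from $\mathbb P_{\eta|i}$. Fewer than $T$ contexts are ever open.

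Consider a modified experiment in which evaluations at unopened contexts omit the term containing $D_i$. In this experiment, suppose that $i$ has received $n<n_0$ samples. Given the transcript, $\omega_i$ is Gaussian with covariance $I/(d_y(n+1))$. Hence the next evaluation point satisfies $\|y-\omega_i\|\le\delta$ with probability at most
$$\mathbb P\big(\|\mathcal N(0,I/d_y)\|\le1/4\big)\le2^{-d_y}.$$
Unless this happens, the omitted term and its gradient vanish. The two experiments therefore agree except with probability $Q2^{-d_y}$.

*Conclusion.* Given the $\omega_i$ and the sampling noise, the modified experiment is a procedure of the kind covered by Proposition 4.1. So, with probability at least $0.8$, the instance is admissible and the stopped algorithm has $\|\nabla F(\hat x)\|\ge2\epsilon$. Fix an admissible instance on which this inequality holds with probability at least $0.8$.

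If the expected number of samples on this instance were at most $Tn_0/10$, Markov's inequality would bound the probability of stopping by $0.15$. This would give $\mathbb E\|\nabla F(\hat x)\|^2\ge0.65\cdot4\epsilon^2$, a contradiction. Finally, $Tn_0\ge c\lambda^{-2-2/p}$. ∎

### 4.2 Lower-Level Smoothness and Upper Bounds

Draw $\xi$ and then $n$ conditional samples. Let $G_n(x)$ be the hypergradient of the bilevel problem obtained by averaging $f$ and $g$ over them. Set
$$\Delta_0=G_1,\qquad \Delta_l=G_{2^l}-\tfrac12\big(G'_{2^{l-1}}+G''_{2^{l-1}}\big)\quad(l\ge1),$$
where $G'$ and $G''$ use the two halves of the same $2^l$ samples.

**Proposition 4.3.** *Under Assumption 3.1, every realization of $\Delta_l$ is bounded by $C$ and is $C$-Lipschitz in $x$. Moreover, for all $x$,*
$$\mathbb E\|\Delta_l(x)\|^2\le C2^{-pl},\qquad \Big\|\sum_{j=0}^l\mathbb E\Delta_j(x)-\nabla F(x)\Big\|\le C2^{-pl/2},$$
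*where $C$ depends only on $\mu$ and $L$.*

The bound on the size of $\Delta_l$ decays with $l$, but the bound on its Lipschitz constant does not. We therefore run a separate variance-reduced estimator at each level, with its own refresh period.

**Theorem 4.4.** *Under Assumption 3.1, an $\epsilon$-stationary point of (CSBO) can be computed with $\tilde O(\epsilon^{-2-2/p})$ samples and expected evaluations. The bound does not depend on $d_x$, $d_y$, $\Xi$ or $\mathbb P_\xi$.*

Both statements are proved in Appendix D.

### 4.3 Optimal Sample Complexity

Theorems 4.2 and 4.4 give the following characterization.

**Corollary 4.5.** *For every $p\in[1,2]$, the minimax expected number of samples plus evaluations needed to solve (CSBO) under Assumption 3.1 is*
$$\tilde\Theta\big(\epsilon^{-2-2/p}\big).$$
*The same rate holds for samples alone under any fixed evaluation budget $\epsilon^{-A}$ with $A\ge5$. In particular, the complexity is $\tilde\Theta(\epsilon^{-4})$ under the standard assumptions and $\tilde\Theta(\epsilon^{-3})$ for $p=2$.*

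The instance of Theorem 4.2 is a CSO problem with the affine inner map $h(x,\xi,\eta)=(x,\eta)$. Hence smooth CSO also requires $\tilde\Omega(\epsilon^{-4})$ samples, matching [9].

The instance has finitely many contexts, but their number grows as $\epsilon\to0$. It follows that, for $p=1$, guarantees of order $\epsilon^{-3}$ such as those in [1, 3] cannot hold uniformly over context spaces and dimensions.

## 5 Conclusion

Under the standard assumptions, contexts increase the sample complexity of bilevel optimization by a factor $\epsilon^{-1}$, up to logarithms. Conditional sampling, exact sample Hessians and sample reuse do not remove this factor. One more derivative in the lower-level variable does. We have not optimized the logarithmic factors or the polynomial dimension of the hard instance. The sharp dependence on the condition number, and on $d_x$ in moderate dimension, remains open.

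## Appendix A: Hyperbolic Encoding

In Appendices A–C, all constants are universal. Let $\Psi(a)=\sqrt{1+\|a\|^2}$.

The next lemma provides a potential $\Psi+P_u$ whose approximate stationary points encode a vector correlated with $u$. The decoder $\theta$ has exponentially small derivatives there.

**Lemma A.1.** *Let $k\ge2$ and let $R$ exceed a universal constant. There exist $m\le ke^{CR}$, a measurable map $\theta$ from $\mathbb R^m$ to the unit ball of $\mathbb R^k$, a function $\rho:\mathbb R^m\to[0,1]$, and $C^1$ functions $P_v:\mathbb R^m\to\mathbb R$ indexed by $v\in\mathbb R^k$, such that:*

1. *$\|\rho\|_{1,1}\le C$, and $\|P_v\|_{1,1}\le CR^2$ for $\|v\|\le3$. The map $\theta$ is smooth near $\operatorname{supp}\rho$, and its first two derivatives are at most $Ce^{-R}$ on $\operatorname{supp}\rho$.*
2. *If $|\|u\|^2-1|\le0.01$ and $\|\nabla(\Psi+P_u)(a)\|\le c/\sqrt R$, then $\rho(a)\ge1/4$ and $\langle\theta(a),u\rangle\ge1/4$.*
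3. *If $\|u\|\le2$ and $\sum_{i=1}^n\langle b,e_i\rangle^2\le\|b\|^2$ for all $b$, then everywhere*
$$\Big\|\sum_{i=1}^n(\nabla P_{u+e_i}-\nabla P_u)\Big\|\le Ce^{2R}\sqrt n .$$

*Proof.* Below, $o(1)$ refers to $R\to\infty$, uniformly in $k$.

**Step 1: a potential on hyperbolic space.** Let
$$\mathbb H=\{\zeta=(\zeta_0,\bar\zeta)\in\mathbb R\times\mathbb R^k:\zeta_0=\sqrt{1+\|\bar\zeta\|^2}\}$$
be hyperbolic space, with origin $o=(1,0)$. Linear functions $\ell=\alpha\zeta_0+\langle b,\bar\zeta\rangle$ and $\ell'=\alpha'\zeta_0+\langle b',\bar\zeta\rangle$ satisfy the Riemannian identities
$$\langle\nabla\ell,\nabla\ell'\rangle=\langle b,b'\rangle-\alpha\alpha'+\ell\ell',\qquad\nabla^2\ell=\ell I.\tag{A.1}$$
Put $r=\log\zeta_0$ and $\vartheta=\bar\zeta/\zeta_0$. Then $\|\nabla r\|=\|\vartheta\|=(1-e^{-2r})^{1/2}$ and $\|\nabla^2r\|\le1$. For a unit vector $b$, the function $\vartheta_b=\langle\vartheta,b\rangle$ satisfies
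$$\|\nabla\vartheta_b\|^2=e^{-2r}(1-\vartheta_b^2),\qquad \nabla^2\vartheta_b=-\nabla r\otimes\nabla\vartheta_b-\nabla\vartheta_b\otimes\nabla r.\tag{A.2}$$

Define
$$\ell_v=\tfrac12\zeta_0-\langle v,\bar\zeta\rangle,\qquad\psi(s)=\log(1+s_+^2),\qquad V_v=-r+\psi(\ell_v).$$
We have $|\psi'(s)|\le C/(1+|s|)$, and $|\psi''(s)|\le C/(1+s^2)$ for $s\neq0$. So, by (A.1), for $\|v\|\le3$ the gradient of $V_v$ is bounded by $C$ and is $C$-Lipschitz. Also $|V_v|\le C(1+r)$.

Let $|\|u\|^2-1|\le0.01$ and abbreviate $\psi'=\psi'(\ell_u)\in[0,1]$. Since $\psi'^2(1+\ell_u^2)=2\psi'\ell_u$, (A.1) gives
$$\|\nabla V_u\|^2=1+\psi'^2(\|u\|^2-1)-(\zeta_0^{-1}-\psi'/2)^2.$$
If $\|\vartheta\|\ge1/4$, the last square is at most $15/16$. Otherwise $\ell_u\in[0.24,0.78]$, so $\psi'\ge0.45$ and the square is at most $0.61$. In both cases,
$$\|\nabla V_u\|\ge1/5.\tag{A.3}$$
We also have $\nabla V_u=(\psi'\ell_u-1)\nabla r-\psi'\zeta_0\nabla\langle\vartheta,u\rangle$. If $r\ge R$ and $\langle\vartheta,u\rangle\le1/4$, then $\ell_u\ge e^R/4$, and (A.2) yields
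$$\nabla V_u=\nabla r+o(1).\tag{A.4}$$

**Step 2: a Euclidean embedding.** Define the Hilbert space valued map
$$\Phi_\infty(\zeta)=\bigoplus_{j\ge1}\vartheta^{\otimes j}/\sqrt j .$$
Its kernel is $-\log(1-\langle\vartheta,\vartheta'\rangle)$. Therefore
$$\|\Phi_\infty\|^2=2r,\qquad\|\Phi_\infty(\zeta)-\Phi_\infty(\zeta')\|^2=2\log\cosh d(\zeta,\zeta').$$
In particular, $D\Phi_\infty$ is an isometry and $D\Phi_\infty^\top\Phi_\infty=\nabla r$.

For $\|b\|,\|b'\|\le1$, consider the first three derivatives at $t=0$ of the curve $\Phi_\infty(\exp_\zeta(b+tb'))$. Their norms are determined by distances between points of a hyperbolic plane. They therefore equal the corresponding norms for $k=2$ and $\zeta=o$, and are bounded by a universal constant.

Let $\mathcal S$ be the compact set of all these derivatives and all points $\Phi_\infty(\zeta)$, for $r(\zeta)\le R+2$. Identify tangent spaces with $\mathbb R^k$ by Lorentz boosts. On this region, the derivatives of $(\bar\zeta,b)\mapsto\vartheta(\exp_\zeta b)$ of order at most four are $e^{O(R)}$. The $j$-th derivative of the tensor series in $\vartheta$ is at most $C(1-\|\vartheta\|)^{-j-1}=e^{O(R)}$ for $j\le4$. Thus $\mathcal S$ is a union of four $e^{O(R)}$-Lipschitz images of subsets of $\mathbb R^{3k}$ of diameter $e^{O(R)}$, and each image contains $0$. By the Sudakov–Fernique comparison, $\mathbb E\sup_{s\in\mathcal S}|\langle Z,s\rangle|\le\sqrt k\,e^{O(R)}$ for a standard Gaussian $Z$.

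The matrix deviation inequality [22, Theorem 9.1.1] states that a matrix $\mathsf A$ with $m$ rows and independent $\mathcal N(0,1/m)$ entries satisfies, for any set $\mathcal T$,
$$\mathbb E\sup_{s\in\mathcal T}\big|\|\mathsf As\|-\|s\|\big|\le Cm^{-1/2}\,\mathbb E\sup_{s\in\mathcal T}|\langle Z,s\rangle| .$$
Project onto a finite-dimensional subspace that approximates $\mathcal S$ within $e^{-R}$, and apply this inequality to $\mathcal S\pm\mathcal S$. We obtain a linear map into $\mathbb R^m$, with $m\le ke^{CR}$, that preserves these norms within $O(e^{-R})$. Norms in $\mathcal S$ are $O(\sqrt R)$, so inner products are preserved within $o(1)$.

Let $\Phi$ be the composition of this linear map with $\Phi_\infty$, and write $E=D\Phi(\zeta)$. Then $\Phi(o)=0$, and on $\{r\le R+2\}$,
$$
\|\Phi(\zeta)-\Phi(\zeta')\|=\sqrt{2\log\cosh d(\zeta,\zeta')}+o(1),\quad E^\top E=I+o(1),\quad E^\top\Phi=\nabla r+o(1).\tag{A.5}
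$$
By polarization, the first three derivatives of $\Phi\circ\exp_\zeta$ are bounded by $C$ on the unit ball.

**Step 3: a tube.** Fix a small universal $\varrho>0$, and let $U$ be the open $2\varrho$-neighborhood of $\Phi(\{r\le R+1\})$. Suppose that $\|a-\Phi(\zeta)\|<2\varrho$ with $r(\zeta)\le R+1$. By (A.5), every minimizer of $\|a-\Phi(\cdot)\|$ over $\{r\le R+2\}$ lies within $5\varrho$ of $\zeta$. On $\|b\|\le6\varrho$, the Hessian of $\frac12\|a-\Phi(\exp_\zeta b)\|^2$ is $I+O(\varrho)+o(1)$. Hence the minimizer $\pi(a)$ is unique. By the implicit function theorem, $\pi$ is smooth on $U$, and its first two derivatives in normal coordinates are bounded by $C$.

From now on, functions on $\mathbb H$ are evaluated at $\pi(a)$. Write $a^\perp=a-\Phi(\pi(a))$. Differentiating the optimality condition $E^\top a^\perp=0$ gives $D\pi=J^{-1}E^\top$ for a symmetric matrix $J=I+O(\varrho)+o(1)$. We choose $\varrho$ so that $B=E^\top EJ^{-1}$ satisfies $\|B-I\|\le0.1$.

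On $U$, define
$$s=(r-R)_+,\qquad W=\|a^\perp\|^2+s^2,\qquad\chi=(1-W/\varrho^2)_+^2,$$
$$P_v=\chi\cdot(100V_v-R^2),\qquad\rho=\chi\cdot\sigma(r-R+1),\qquad\theta=\vartheta\circ\pi .$$
Extend $\chi,P_v,\rho,\theta$ by zero outside $U$. The support of $\chi$ lies in the closed $\varrho$-neighborhood of $\Phi(\{r\le R+1\})$, which is a compact subset of $U$. Item 1 therefore follows from Step 1 and the chain rule.

**Step 4: stationary points.** Let $\mathfrak g=\nabla(\Psi+P_u)(a)$, and assume $\|\mathfrak g\|\le c/\sqrt R$ with $c$ small. If $\chi(a)=0$, then $\|a\|\ge\varrho$ and $\|\mathfrak g\|=\|a\|/\Psi\ge\varrho/2$, which is impossible. So $\chi(a)>0$, and $\Psi\le C\sqrt R$. Put
$$\nu=4\varrho^{-2}\sqrt\chi\,(R^2-100V_u)\ge R^2\sqrt\chi .$$
Differentiation gives
$$\mathfrak g=\frac a\Psi+100\chi EJ^{-1}\nabla V_u+\nu\big(a^\perp+sEJ^{-1}\nabla r\big),\tag{A.6}$$
$$E^\top\mathfrak g=\frac{\nabla r+o(1)}\Psi+100\chi B\nabla V_u+\nu sB\nabla r.\tag{A.7}$$

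Suppose first that $W\ge\varrho^2/2$. The vector multiplying $\nu$ in (A.6) has norm at least $\sqrt W/2$, and the other terms are bounded. Thus $\nu\le C$ and $\chi\le CR^{-4}$. There are two cases, with $c'>0$ universal in both.

- If $\|\vartheta\|\ge\varrho/10$, pairing (A.7) with $\nabla r$ gives $\|\mathfrak g\|\ge c'/\sqrt R$.
- Otherwise $s=0$, $\|a^\perp\|\ge\varrho/\sqrt2$ and $\|\Phi\|\le\varrho/4$. Then (A.6) gives $\|\mathfrak g\|\ge(\|a^\perp\|-\|\Phi\|)/\Psi-CR^{-4}\ge c'$.

Both cases contradict the choice of $c$. Hence $W<\varrho^2/2$ and $\chi>1/4$.

If $s=0$, then (A.3) and (A.7) give $\|E^\top\mathfrak g\|\ge4.5-1.1$, which is impossible. So $r>R$ and $\rho=\chi>1/4$. If $\langle\vartheta,u\rangle\le1/4$, then (A.4) and (A.7) give $\langle E^\top\mathfrak g,\nabla r\rangle\ge20$, which is also impossible. This proves item 2.

**Step 5: averaging.** The hypothesis of item 3 implies $\|e_i\|\le1$, $\|\sum_ie_i\|\le\sqrt n$, and $\sum_i|\langle\bar\zeta,e_i\rangle|\le\zeta_0\sqrt n$. Therefore $\sum_i|V_{u+e_i}-V_u|\le\zeta_0\sqrt n$. Next,
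$$\nabla V_{u+e_i}-\nabla V_u=\big[\psi'(\ell_{u+e_i})-\psi'(\ell_u)\big]\nabla\ell_{u+e_i}-\psi'(\ell_u)\nabla\langle\bar\zeta,e_i\rangle .$$
Summed over $i$, the two terms have norms at most $C\zeta_0^2\sqrt n$ and $\zeta_0\sqrt n$. Since $\zeta_0\le e^{R+1}$ on the support of $\chi$, item 3 follows. ∎

## Appendix B: Construction and Regularity of the Hard Family

### B.1 Random ingredients

Set
$$\tau=\frac1{48Q^3},\quad M=\frac{17}{\tau^2},\quad G=18M^2,\quad R=C_2\log Q,\quad N=\lceil e^{5R}\rceil,\quad k=Q^{C_3},$$
where first $C_2$ and then $C_3$ are chosen as large integers. Take $m,\theta,\rho,P_v$ from Lemma A.1.

A *label* is a set $S\subseteq[N]$ with $1\le|S|\le T$. An *item* is a pair $\alpha=(S,q)$ with $q\in[Q]$. Its label is $S(\alpha)=S$ and its level is $|S|$. Fix an ordering of the items.

Independently, draw from $\mathcal N(0,I_k/k)$ a secret $u_t$ for each $t\in[T]$, a flag $w_S$ for each label, and a vector $e_\alpha$ for each item. Define the hints
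$$v_S=u_{|S|}+\frac1Q\sum_{q=1}^Qe_{S,q}.$$
Also draw independent thresholds $J_\alpha$, uniform on $\{0,\dots,G-1\}$.

Let $\mathcal E$ be the event that every collection of at most $NQ+M$ of the vectors $u_t,w_S,e_\alpha$ has a Gram matrix with spectrum in $[0.99,1.01]$. There are at most $\exp(Q^C)$ vectors, with $C$ independent of $C_3$. For large $C_3$, Gaussian concentration places all Gram entries within $0.01/(NQ+M)$ of those of the identity, with probability at least $0.99$. Gershgorin's theorem then gives $\mathbb P(\mathcal E)\ge0.99$.

Since $M\tau^2>1.01\cdot16$, on $\mathcal E$ we have:
$$\text{if }\|b\|\le4,\text{ fewer than $M$ of these vectors have inner product at least $\tau$ with $b$.}\tag{B.1}$$

### B.2 The functions

The variable is $x=(a,z_1,\dots,z_T)\in\mathbb R^m\times(\mathbb R^k)^T$, so $d\le Q^C$.

**Progress.** Let $\hat z=\sigma(4-\|z\|)z$. Thus $\|\hat z\|\le4$ always, and $\hat z=z$ when $\|z\|\le3$. For $|S|=t$, set
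$$h_S=(\langle\hat z_t,w_S\rangle-\tau)_+^2,\qquad n_t=\sum_{|S|=t}h_S,\qquad\beta_S=h_S/n_t,$$
and let $\beta_\emptyset=1$. The gate
$$A_t=\sigma(2-5n_t)\,\sigma\Big(1-\sum_{s<t}\sigma(4-5n_s)\Big)$$
selects the first unfinished stage. On its support, $n_t\le2/5$ and $n_s\ge3/5$ for all $s<t$. In particular, the gates have disjoint supports.

**Tracer.** For $\theta\in\mathbb R^k$, let
$$d_\alpha(\theta)=\sigma\big(G(\langle\theta,e_\alpha\rangle/\tau-1)-J_\alpha\big).$$
This equals $0$ if $\langle\theta,e_\alpha\rangle\le\tau$, and equals $1$ if $\langle\theta,e_\alpha\rangle\ge2\tau$. With sums and products over items of level $t$, define
$$\tilde\kappa_t=\sum_\alpha d_\alpha\prod_{\alpha'<\alpha}(1-d_{\alpha'})\,w_{S(\alpha)},\qquad
\kappa_t=\frac{\tilde\kappa_t}{\sqrt{\|\tilde\kappa_t\|^2+1/Q}},\qquad\Gamma_t(a)=\rho(a)\,\kappa_t(\theta(a)).$$

**The family.** Let $\phi(z)=\int_0^{\|z\|}\sigma(s-2)\,ds$, and define
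$$H_0=\Psi(a)+\sum_{t=1}^T\big[R^4\phi(z_t)-R^3n_t\big],\tag{B.2}$$
$$D_i=\sum_{t=1}^TA_t\Big[\sum_{|S|=t-1,\ i\notin S}\beta_S\,P_{v_{S\cup\{i\}}}(a)-\frac1R\langle\Gamma_t(a),\hat z_t\rangle\Big].\tag{B.3}$$
The $t$-th summand is understood to be zero where $A_t=0$. The family of Proposition 4.1 is (B.2)–(B.3) multiplied by $20R$. We work with the unscaled family until the end of Appendix C.

### B.3 Regularity

**Lemma B.1.** *On $\mathcal E$, the gradient $\nabla H_0$ is $CR^4$-Lipschitz, $\|\nabla H_0\|\le CR^4\sqrt T$, $H_0(0)-\inf H_0\le CR^3T$, and $\|D_i\|_{1,1}\le CR^2$. Also $\|\Gamma_t\|_{1,1}\le C$.*

*Proof.* By (B.1), fewer than $M$ of the $h_S$ at a given level are nonzero near any point. The Gram bound then gives
$$\Big\|\sum_{|S|=t}c_Sh_S\Big\|_{1,1}\le C\max_S|c_S|\tag{B.4}$$
for all real coefficients $c_S$. Indeed, the Hessian in $\hat z_t$ is $2\sum c_Sw_Sw_S^\top$, summed over the active labels. In particular, $\|n_t\|_{1,1}\le C$. The claims on $H_0$ follow because its summands depend on separate blocks.

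A nonnegative function $\varphi$ with $C$-Lipschitz gradient satisfies $\|\nabla\varphi\|^2\le2C\varphi$. Apply this to each $\sigma(4-5n_s)$. Wherever their sum is at most $1$, its gradient is bounded by $C$. Its Hessian is block diagonal and bounded by $C$. Hence $\|A_t\|_{1,1}\le C$.

By (B.1), fewer than $M$ of the $d_\alpha$ are nonzero near any point of the unit ball. The first two derivatives of $\kappa_t$ are therefore at most $Q^C$, with $C$ independent of $C_2$. Also $\|\kappa_t\|\le1$. For $C_2$ large, Lemma A.1(1) gives $\|\Gamma_t\|_{1,1}\le C$.

All hints have norm at most $3$. Apply (B.4) with $c_S$ equal to the values and directional derivatives of $P_{v_{S\cup\{i\}}}$. This bounds the $\|\cdot\|_{1,1}$ norm of $\sum_{S\not\ni i}h_SP_{v_{S\cup\{i\}}}$ by $CR^2$. For $t\ge2$, we have $n_{t-1}\ge3/5$ on the support of $A_t$, so division by $n_{t-1}$ costs a constant factor. Thus every summand of (B.3) has norm at most $CR^2$. Their supports are disjoint, which proves the bound on $D_i$. ∎

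## Appendix C: Proof of Proposition 4.1

By conditioning on its seed, we may assume that the procedure is deterministic. Pad it with queries of index $0$, and regard its output as query number $Q$, also of index $0$.

Suppose that query $j$ has $\rho(a)>0$ and $A_t>0$ for some $t$, which is then unique. Let $\alpha_j$ be the first item of level $t$ with $d_\alpha(\theta(a))=1$, if there is one. Let $\mathcal B_j$ be the set of items of level $t$ that precede $\alpha_j$ and have $0<d_\alpha(\theta(a))<1$. If $\alpha_j$ does not exist, all items count as preceding it. We call the elements of $\mathcal B_j$ *hits*. For all other queries, $\alpha_j$ does not exist and $\mathcal B_j=\emptyset$.

Whenever $d_\alpha\in\{0,1\}$, its gradient vanishes. So the value and derivative of $\kappa_t$ at the query are determined by:

- the identities of $\alpha_j$ and the hits;
- the flags of their labels;
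- the vectors $e_\alpha$ and thresholds $J_\alpha$ of the hits.

In particular, $e_{\alpha_j}$ is not needed. The response does not involve $\kappa_t$ when $A_t\rho=0$, since this nonnegative function then has zero gradient.

### C.1 Few items are hit

**Lemma C.1.** *Conditionally on any Gaussian vectors satisfying $\mathcal E$, the probability that $|\bigcup_{j\le Q}\mathcal B_j|\ge Q$ is at most $2^{-Q}$.*

*Proof.* Encode such a run as a word. For each query, list the items hit for the first time, followed by a terminal symbol that names $\alpha_j$ or states that it does not exist. Cut the word immediately after the $Q$-th new hit.

Name each item by its rank among those with $\langle\theta(a),e_\alpha\rangle>\tau$ at the current query. By (B.1), there are fewer than $M$ such items. The word has length at most $2Q$, so there are at most $(3M)^{2Q}$ possible words.

Given the Gaussian vectors and the word, the run can be reconstructed up to the cut without knowing the thresholds. A new hit determines its threshold through
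$$J_\alpha=\lfloor G(\langle\theta(a),e_\alpha\rangle/\tau-1)\rfloor .$$
The thresholds of earlier hits are already known, and every other item preceding $\alpha_j$ has $d_\alpha=0$. This determines the response and hence the next query.

Each word therefore prescribes the values of $Q$ distinct thresholds, and occurs with probability at most $G^{-Q}$. A union bound gives $(9M^2/G)^Q=2^{-Q}$. ∎

### C.2 Unexposed vectors remain hidden

Let $i_l$ be the index of query $l$. The *record* before query $j$ is the sequence $(i_l,\alpha_l,\mathcal B_l)_{l<j}$. It defines three sets:

- $\mathcal H_j=\bigcup_{l<j}\mathcal B_l$, the items hit so far;
- $\mathcal K_j$, which consists of $\emptyset$ and the labels of the items in $\mathcal H_j\cup\{\alpha_l:l<j\}$;
- $\mathcal L_j=\{S\cup\{i_l\}:\ l<j,\ S\in\mathcal K_l,\ |S|<T,\ i_l\in[N]\setminus S\}$.

Consider only records with $|\mathcal H_j|<Q$. For these, $|\mathcal K_j|\le2Q$ and $|\mathcal L_j|\le3Q^2$. Every label $S$ has a first index $q(S)$ with $(S,q(S))\notin\mathcal H_j$.

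The *exposed vectors* are the flags with labels in $\mathcal K_j$, the hints with labels in $\mathcal L_j$, and the $e_\alpha$ with $\alpha\in\mathcal H_j$. The *test vectors* are:

- $w_S$, for $S\notin\mathcal K_j$;
- $e_\alpha$, for $\alpha\notin\mathcal H_j$ with $S(\alpha)\notin\mathcal L_j$;
- for each $t\in[T]$, the vector
$$\tilde u_t=u_t-Q\sum_{S\in\mathcal L_j,\ |S|=t}e_{S,q(S)}.\tag{C.1}$$

For a fixed record, each test vector is independent of the collection of exposed vectors. This is clear for the first two types. For (C.1), all vectors are jointly Gaussian, and the only covariances to check are those with $v_S$ for $S\in\mathcal L_j$, $|S|=t$. They equal $(1-Q\cdot Q^{-1})I_k/k=0$.

Call query $j$ *blind* if $|\langle b,X\rangle|<\tau$ for every test vector $X$ and every $b\in\{\theta(a),\hat z_1,\dots,\hat z_T\}$.

**Lemma C.2.** *With probability at least $0.9$, the event $\mathcal E$ holds, $|\mathcal H_{Q+1}|<Q$, and all queries are blind.*

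*Proof.* Condition on the thresholds, and fix a candidate record before query $j$ with $|\mathcal H_j|<Q$. Simulate the first $j-1$ responses from (B.2)–(B.3) as follows. At step $l$, use the recorded index $i_l$, keep only the $h_S$ with $S\in\mathcal K_l$, and replace every $d_\alpha$ with $\alpha\notin\mathcal B_l$ by the constant $\mathbf 1\{\alpha=\alpha_l\}$.

This simulation uses only exposed vectors. Its $j$-th query is therefore independent of each test vector. A test vector is centered Gaussian with covariance at most $4Q^4I_k/k$, and $\|b\|\le4$. So each inequality in the definition of blindness fails for the simulated query with probability at most
$$2\exp\big(-k\tau^2/(128Q^4)\big).$$
The number of choices of $j$, the record, $X$ and $b$ is at most $\exp(Q^C)$, with $C$ independent of $C_3$. For large $C_3$, all these inequalities hold simultaneously with probability at least $0.99$.

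Suppose that they do, and that the actual run has $|\mathcal H_{Q+1}|<Q$. If its first $j-1$ queries are blind, the simulation for its actual record reproduces its responses exactly. Its $j$-th query is then blind too, and induction applies. Combining this with Lemma C.1 and $\mathbb P(\mathcal E)\ge0.99$ proves the claim. ∎

### C.3 The output is not stationary

Work on the event of Lemma C.2, and let $I$ be the set of nonzero indices used, so that $|I|<T$.

At query $j$, the item $\alpha_j$ and all hits satisfy $\langle\theta(a),e_\alpha\rangle>\tau$. By blindness, each of them lies in $\mathcal H_j$ or has its label in $\mathcal L_j$. By induction on $j$, all labels in $\mathcal K_j$ and $\mathcal L_j$ are subsets of $I$. None has size $T$, so blindness gives
$$n_T=0\quad\text{at the output.}\tag{C.2}$$

We need one geometric fact at the output. Suppose that $\|z_t\|<3$ and $n_t\le1$. Let $b=\sum_Sc_Sw_S$ be a nonnegative combination of at most $2Q$ flags of level $t$. Then
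$$\langle z_t,b\rangle\le\sum_Sc_S(\tau+\sqrt{h_S})\le(\tau\sqrt{2Q}+1)\Big(\sum_Sc_S^2\Big)^{1/2}\le1.2\|b\|.$$
The vector $\nabla\phi(z_t)$ is a nonnegative multiple of $z_t$, and it vanishes unless $\|z_t\|>2$. In the latter case, the cosine between $z_t$ and a nonzero $b$ is at most $0.6$. Hence
$$\|R^4\nabla\phi(z_t)-b\|\ge\|b\|/2.\tag{C.3}$$
When $\|z_t\|<3$, blindness shows that $\nabla n_t=2\sum_S\sqrt{h_S}\,w_S$ involves only labels in $\mathcal K_Q$.

We now distinguish three cases.

**Case 1: some $\|z_t\|\ge3$.** Then $\|\nabla\phi(z_t)\|=1$, so $\|\nabla_{z_t}H\|\ge R^4-CR^3\ge1$.

**Case 2: all $\|z_t\|<3$, and some $n_t\in[1/5,4/5]$.** Then $\|\nabla n_t\|\ge0.8$. Applying (C.3) with $b=R^3\nabla n_t$ gives $\|\nabla_{z_t}H\|\ge0.4R^3-CR^2\ge1$.

**Case 3: neither of the above.** By (C.2), there is a first $t$ with $n_t<1/5$, and $n_s>4/5$ for all $s<t$. Near the output, $A_t\equiv1$ and the other gates vanish.

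For each $S$ of size $t-1$, the event $\mathcal E$ gives, for all $b\in\mathbb R^k$,
$$\sum_{i\notin S}\langle b,v_{S\cup\{i\}}-u_t\rangle^2\le\frac1Q\sum_{i\notin S}\sum_{q=1}^Q\langle b,e_{S\cup\{i\},q}\rangle^2\le\|b\|^2.$$
The weights $\beta_S$ sum to one, and fewer than $T$ indices belong to $S$. Lemmas A.1(3) and B.1 therefore yield
$$\|\nabla_aH-\nabla(\Psi+P_{u_t})(a)\|\le C\Big(\frac{e^{2R}}{\sqrt N}+\frac{TR^2}N+\frac1R\Big)\le\frac CR .$$
If $\|\nabla(\Psi+P_{u_t})(a)\|>c/\sqrt R$, it follows that $\|\nabla H\|\ge1/R$.

Otherwise, Lemma A.1(2) gives $\rho(a)\ge1/4$ and $\langle\theta(a),u_t\rangle\ge1/4$. Blindness to $\tilde u_t$ then implies
$$Q\sum_{S\in\mathcal L_Q,\ |S|=t}\langle\theta(a),e_{S,q(S)}\rangle\ge1/8.$$
Some term of the sum is at least $1/(24Q^3)=2\tau$. Thus some item of level $t$ has $d_\alpha=1$.

The coefficients of $\tilde\kappa_t$ consequently sum to one. They are supported on $\mathcal B_Q\cup\{\alpha_Q\}$, which has at most $Q$ elements. Hence $\|\tilde\kappa_t\|^2\ge0.99/Q$, so $\|\kappa_t\|\ge1/2$ and $\|\Gamma_t\|\ge1/8$. Finally,
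$$\nabla_{z_t}H=R^4\nabla\phi(z_t)-b,\qquad b=R^3\nabla n_t+R^{-1}\Gamma_t .$$
Both terms of $b$ are nonnegative combinations of the at most $2Q$ flags with labels in $\mathcal K_{Q+1}$. The Gram bound gives $\|b\|\ge\sqrt{0.99/1.01}\,\|\Gamma_t\|/R\ge1/(10R)$. By (C.3), $\|\nabla H\|\ge1/(20R)$.

In every case, $\|\nabla H\|\ge1/(20R)$ at the output. Multiplying the family by $20R$ and applying Lemma B.1 proves Proposition 4.1 with $\Lambda=CR^5$. ∎

## Appendix D: Proofs of the Upper Bounds

Here constants may depend on $\mu$ and $L$, and the notation is independent of Appendices A–C.

### D.1 Proof of Proposition 4.3

Fix $x$ and $\xi$, and let $F_\xi(x)=\mathbb E_{\eta|\xi}f(x,y^\star(x,\xi),\xi,\eta)$. For $w=(y,v)$, define
$$a(w,\eta)=\big(\nabla_yg,\ \nabla^2_{yy}g\,v-\nabla_yf\big),\qquad b(w,\eta)=\nabla_xf-\nabla^2_{xy}g\,v.$$
Bars denote averages over the $n$ conditional samples. Let $w^\star$ and $w_n$ be the roots of $\mathbb E_{\eta|\xi}a$ and $\bar a$. Implicit differentiation gives
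$$\nabla F_\xi=\mathbb E_{\eta|\xi}b(w^\star,\eta),\qquad G_n=\bar b(w_n).$$

Both roots lie in the convex set $\{\|v\|\le L/\mu\}$, on which $a$ and $b$ are $C$-Lipschitz in $(x,w)$. By strong convexity, applied first to $y$ and then to $v$, the root $w_n$ is $C$-Lipschitz in $x$. So $G_n$, and hence $\Delta_l$, is bounded by $C$ and is $C$-Lipschitz.

Put $X=\bar a(w^\star)$. The same two applications of strong convexity give $\|w_n-w^\star\|\le C\|X\|$. The summands of $X$ are independent and centered, with bounded $2p$-th moments. The Marcinkiewicz–Zygmund inequality in Hilbert space gives $\mathbb E\|X\|^{2p}\le Cn^{-p}$.

We claim that there is a centered function $\iota$, independent of $n$, such that
$$G_n=\nabla F_\xi+\frac1n\sum_{j=1}^n\iota(\eta_j)+\mathcal R_n,\qquad\mathbb E\|\mathcal R_n\|^2\le Cn^{-p}.\tag{D.1}$$
For $p=1$, take $\iota=0$ and use that $b$ is Lipschitz and bounded.

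For $p>1$, let $J$ and $B$ be the expected Jacobians of $a$ and $b$ in $w$ at $w^\star$, and let $\bar J,\bar B$ be their empirical versions. The matrices $J$ and $\bar J$ are block triangular, with bounded blocks and diagonal blocks at least $\mu I$. Their inverses are therefore bounded. By Assumption 3.1(5), the Jacobians of $a$ and $b$ are $(p-1)$-Hölder on $\{\|v\|\le L/\mu\}$. Taylor expansion gives $w_n-w^\star=-\bar J^{-1}X+O(\|X\|^p)$, and then
$$G_n=\bar b(w^\star)-BJ^{-1}X-(\bar B-B)J^{-1}X+\bar B\bar J^{-1}(\bar J-J)J^{-1}X+O(\|X\|^p).$$

The first two terms form an average of independent terms with mean $\nabla F_\xi$. Up to a bounded left factor, each of the next two has the form $n^{-2}\sum_{i,j}M_iY_j$. Here the pairs $(M_i,Y_i)$ are independent and centered, $\|M_i\|\le C$, and $\mathbb E\|Y_i\|^2\le C$. In the expansion of the squared norm, a term has mean zero if some index appears exactly once. Only $O(n^2)$ terms remain, so the mean square is $O(n^{-2})$. This proves (D.1).

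For $l\ge1$, the constant and linear terms of (D.1) cancel in $\Delta_l$, which gives the second-moment bound. For $l=0$, that bound follows from boundedness. The bias bound follows from (D.1) and $\sum_{j\le l}\mathbb E\Delta_j=\mathbb EG_{2^l}$. ∎

### D.2 Proof of Theorem 4.4

Set
$$h=\frac{c\epsilon}{\log(1/\epsilon)},\quad \ell=\Big\lceil\frac2p\log_2\frac1h\Big\rceil,\quad m_l=\Big\lceil\frac{2^{-pl/2}}h\Big\rceil,\quad K=\lceil h^{-2}\rceil,\quad\gamma=\frac{c'}{\ell}.$$
Start from $x_0=0$. At each step $t<K$ and for each level $0\le l\le\ell$, form an estimator $U_{l,t}$ as follows:

- If $m_l$ divides $t$, average $m_l^2$ fresh copies of $\Delta_l(x_t)$.
- Otherwise, add to $U_{l,t-1}$ the average of $m_l$ fresh copies of $\Delta_l(x_t)-\Delta_l(x_{t-1})$. Each copy uses the same samples at both points.

Let $U_t=\sum_lU_{l,t}$ and $x_{t+1}=x_t-\gamma U_t$. Return a uniformly random iterate among $x_0,\dots,x_{K-1}$.

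*Accuracy.* Between refreshes, the error of $U_{l,t}$ is a martingale. By Proposition 4.3, its mean square is at most $Ch^2$ at a refresh, and grows by at most $Cm_l^{-1}\mathbb E\|x_t-x_{t-1}\|^2$ at each later step. Each increment affects at most $m_l$ steps. Summing over steps and levels, and including the bias, gives
$$\sum_{t<K}\mathbb E\|U_t-\nabla F(x_t)\|^2\le C\ell^2\Big(Kh^2+\gamma^2\sum_{t<K}\mathbb E\|U_t\|^2\Big).\tag{D.2}$$
The gradient $\nabla F=\lim_n\mathbb EG_n$ is $C$-Lipschitz. For small $\gamma$, it follows that
$$F(x_{t+1})\le F(x_t)-\frac\gamma2\|\nabla F(x_t)\|^2-\frac\gamma4\|U_t\|^2+\frac\gamma2\|U_t-\nabla F(x_t)\|^2 .$$
Sum over $t$ and use (D.2). For small $c'$, the terms in $\|U_t\|^2$ have a nonpositive total. Thus, for small $c$,
$$\frac1K\sum_{t<K}\mathbb E\|\nabla F(x_t)\|^2\le\frac{2L}{\gamma K}+C\ell^2h^2\le\epsilon^2 .$$

*Samples.* Level $l$ uses at most
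$$CKm_l2^l\le Ch^{-3}2^{l(1-p/2)}\le Ch^{-2-2/p}$$
samples, and there are $\ell+1$ levels.

*Evaluations.* Compute each $G_n$ to accuracy $h^2$ by gradient descent, first on the empirical lower-level problem and then on the quadratic problem defining $v$. Strong convexity lets us certify this accuracy from the residuals. Since $m_l\le2/h$, these errors change $U_t$ by at most $C\ell h$, so (D.2) remains valid.

Each solve takes $O(\log((2+\|y_n\|)/h))$ passes over its samples, where $y_n$ is the empirical lower-level solution. We have $\mathbb E\|y_n\|\le C(1+\|x\|)$ by Assumption 3.1(4) and Appendix D.1. Also $\|x_t\|\le h^{-C}$, because the $\Delta_l$ are bounded. The expected number of evaluations therefore exceeds the number of samples by at most a logarithmic factor. ∎
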